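\documentclass[12pt,reqno]{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\op{\operatorname}
\def\wt{\widetilde}
\def\la{\langle}
\def\ra{\rangle}
\def\T{\mathcal T}
\def\tr{^{\mathsf T}}

\begin{document}

\title[Linear Degeneracy and the WDVV Equations]{Linearly Degenerate Solutions to the WDVV Associativity Equations: A Classification without Semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the solutions to the WDVV equations whose hierarchy contains a diagonalizable linearly degenerate PDE. We do not assume semisimplicity, irreducibility, or distinct characteristic velocities. Every such solution is assembled from a symmetric matrix and arbitrary WDVV solutions, one for each velocity, and its potential is given by a closed formula. For distinct velocities this sharpens the theorem of Dubrovin, Pavlov and Zykov to a criterion, and shows that their parameter $\rho$ must vanish. We also classify the solutions for which only some of the velocities are linearly degenerate.
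\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be an $n$-dimensional complex vector space with a nondegenerate symmetric bilinear form $\la\ ,\ \ra$. A holomorphic function $F(v)$ on a domain $M\subset H$ defines a commutative multiplication of tangent vectors by
$$
\la Y\circ Z,Z'\ra=\pa_Y\pa_Z\pa_{Z'}F .
$$
The WDVV equations require that this multiplication be associative and have a constant vector $e$ as its unit \cite{D}. We consider solutions locally, up to affine isometries and the addition of quadratic polynomials. A solution is \emph{semisimple} if its generic tangent algebra has no nilpotents. The \emph{direct sum} of solutions $F_a$ on spaces $H_a$ is the solution $\sum F_a(v_a)$ on the orthogonal sum of these spaces.

Each solution carries a family of commuting Hamiltonian PDEs
\begin{equation}\label{flow}
v_t=(\op{grad}\theta)_x=X\circ v_x .
\end{equation}
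Here $\theta$ is any function whose Hessian is the operator of multiplication by a vector field $X$. The fields that occur are exactly those with $\nabla_ZX=Z\circ\nabla_eX$ for all $Z$, where $\nabla$ is the flat connection. We call them \emph{flows}. The eigenvalues of $X\circ$ are the characteristic velocities of the flow.

\begin{defn}
A flow is \emph{diagonalizable} if $X\circ$ is diagonalizable, with eigenvalues of constant multiplicities. A velocity is \emph{linearly degenerate} if it is constant along its own eigenspaces. A diagonalizable flow is \emph{linearly degenerate} if all its velocities are.
\end{defn}

Integrable linearly degenerate systems in Riemann invariants were studied by Pavlov \cite{P} and Ferapontov \cite{F1}. Dubrovin, Pavlov and Zykov \cite{DPZ} asked which WDVV solutions possess such a flow. They considered irreducible semisimple solutions and flows with $n$ distinct velocities. Their theorem states that, in canonical coordinates $u_i$, the rotation coefficients must have the form
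\begin{equation}\label{dpz}
\gamma_{ij}=\frac{[G(1-\rho^{-1}\tanh\rho U\cdot G)^{-1}]_{ij}}{\cosh\rho u_i\,\cosh\rho u_j},\qquad G\tr=G,\quad G^2=\rho^2\cdot1,
\end{equation}
where $U=\op{diag}(u_1,\dots,u_n)$ and the case $\rho=0$ is understood as a limit. This is a necessary condition. It does not say which solutions with these rotation coefficients have the required flow, and potentials are computed in \cite{DPZ} only for two examples of rank one.

Our main result removes the three hypotheses, is both necessary and sufficient, and gives the potential and the Hamiltonian explicitly. Let $F_1,\dots,F_r$ be arbitrary WDVV solutions near the origins of spaces $H_1,\dots,H_r$, with units $e_a$, normalized by $F_a=O(|v_a|^3)$. Put $\varepsilon=\op{diag}(\la e_a,e_a\ra)$ and $\mathbf 1=(1,\dots,1)\tr$. Let $g$ be a symmetric $r\times r$ matrix such that
\begin{equation}\label{g}
g\varepsilon g=0,\qquad g\varepsilon\mathbf 1=0 .
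\end{equation}
For small $w=\sum w_a\in\bigoplus H_a$ and $y\in\mathbb C^r/\ker g$, set
\begin{gather}
h_a=1+\sum_b g_{ab}\la e_b,w_b\ra,\qquad v_a=\frac{w_a+(gy)_ae_a}{h_a},\label{hv}\\
F(w)=\mathop{\op{crit}}_y\Big[\sum_{a=1}^r h_a^2F_a(v_a)-\frac12\,y\tr gy\Big].\label{pot}
\end{gather}
The symbol $\op{crit}$ denotes the value at the unique critical point close to $y=0$.

\begin{theorem}\label{main}
\textup{(1)} The function \eqref{pot} solves the WDVV equations with unit $\sum e_a$. For any distinct constants $c_1,\dots,c_r$, the density $\theta=\frac12\sum c_ah_a\la v_a,v_a\ra$, evaluated at the critical point, generates a linearly degenerate flow. Its velocities have multiplicities $\dim H_a$ and are given by
\begin{equation}\label{vel}
\lambda_a=\frac{[(1-gD)^{-1}c]_a}{h_a},\qquad D=\op{diag}(\la e_a,v_a\ra).
\end{equation}

\textup{(2)} Near a generic point, every pair consisting of a WDVV solution and a linearly degenerate diagonalizable flow has this form.
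\end{theorem}

Here and below, generic points form an open dense set. In the setting of \cite{DPZ} the theorem gives the following.

\begin{cor}\label{cor}
A WDVV solution has a linearly degenerate flow with $n$ distinct velocities if and only if, near a generic point and in suitable orthonormal coordinates, it is the algebraic function
\begin{equation}\label{alg}
F(w)=\mathop{\op{crit}}_y\Big[\sum_{i=1}^n\frac{(w+Gy)_i^3}{6(\kappa+Gw)_i}-\frac12\,y\tr Gy\Big].
\end{equation}
Here $G\tr=G$, $G^2=0$, $G\kappa=0$, and all $\kappa_i\ne0$. Its rotation coefficients are \eqref{dpz} with $\rho=0$. No irreducible solution with rotation coefficients \eqref{dpz} and $\rho\neq0$ has such a flow.
\end{cor}

We derive Theorem \ref{main} from a classification that allows any number of linearly degenerate velocities.

\begin{theorem}\label{partial}
Let a WDVV solution have a diagonalizable flow whose velocities $\lambda_1,\dots,\lambda_s$, of multiplicities $m_1,\dots,m_s$, are linearly degenerate and whose other velocities are simple. Near a generic point the solution is an adapted Darboux transform \textup(Definition \ref{adapted}\textup) of a direct sum of solutions $F_0,F_1,\dots,F_s$. Here $F_0$ is semisimple or absent, and $F_a$ depends on $m_a$ variables for $a\ge1$. Conversely, every adapted Darboux transform of such a sum has such a flow.
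\end{theorem}

Multiple velocities are always linearly degenerate (Boillat \cite{B}; see Lemma \ref{L1}), so Theorem \ref{partial} covers every diagonalizable flow. It also accounts for the example with $\rho\neq0$ in \cite{DPZ}, which turns out to have $n-1$ linearly degenerate velocities rather than $n$. We do not treat flows with Jordan blocks. For nontrivial Toeplitz blocks, linear degeneracy already follows from the Hamiltonian property \cite{VF}.

Several ingredients have predecessors. Our Darboux transformation is a coordinate-free form of the vectorial Ribaucour transformation of Egorov nets \cite{LM}; see also \cite{TW}. Linear degeneracy is the counterpart of the Dupin condition for hypersurfaces \cite{F2}. The idea that a Dupin direction with integrable complement is produced by Ribaucour transformations is due, for submanifolds, to Dajczer, Florit and Tojeiro \cite{DFT}. Formula \eqref{pot} was suggested by Givental's group action \cite{G} for a loop linear in the spectral parameter; compare the treatment of Dubrovin's inversion in \cite{DSS}. Our proofs do not rely on these works.

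Section 2 derives a basic system of equations from linear degeneracy. Section 3 attaches a transformation to each nondegenerate solution of that system. Section 4 proves Theorem \ref{partial}. Section 5 proves Theorem \ref{main} and Corollary \ref{cor} and gives examples.

\section{Linearly Degenerate Characteristic Velocities}

Write $C_Z$ for multiplication by $Z$, and regard $C$ as an operator-valued $1$-form. Fix a diagonalizable flow $X$ and put $A=C_X$. The tensors $\nabla C$ and $\nabla A$ are totally symmetric, and $\nabla_eC=0$. We use the notation $(Y\otimes Y')Z=\la Y',Z\ra Y$ and $Y\wedge Y'=Y\otimes Y'-Y'\otimes Y$.

Let $\lambda$ be a velocity, $\T$ its eigenspace, and $\pi$ the orthogonal projector onto $\T$. Since $\pi$ is a polynomial in $A$, we have $\pi=C_f$ for the idempotent $f=\pi e$.

\begin{lemma}\label{L1}
There is a vector field $\xi\perp\T$ such that
\begin{equation}\label{dpi}
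\nabla_Z\pi=[C_Z,B],\qquad B=f\wedge\xi .
\end{equation}
If $\dim\T>1$, then $\lambda$ is linearly degenerate. If $\lambda$ is linearly degenerate, then $\op{grad}\lambda=-(A-\lambda)\xi$.
\end{lemma}

\begin{proof}
Differentiating $[C_Z,\pi]=0$ and using the symmetry of $\nabla C$, we get $[C_Y,\nabla_Z\pi]=[C_Z,\nabla_Y\pi]$. The operator $\nabla_Z\pi$ interchanges $\T$ and $\T^\perp$. Taking $Y=f$, we therefore obtain
$$
\nabla_Z\pi=[\pi,[\pi,\nabla_Z\pi]]=[C_Z,B],\qquad B:=[\pi,\nabla_f\pi].
$$
The operator $B$ is skew and interchanges $\T$ and $\T^\perp$.

The identity $A\pi=\lambda\pi$ gives
\begin{equation}\label{dA}
(\nabla_ZA)\pi=Z(\lambda)\pi-(A-\lambda)\nabla_Z\pi .
\end{equation}
For $Z,Z'\in\T$, the $\T$-component of $(\nabla_ZA)Z'=(\nabla_{Z'}A)Z$ reads $Z(\lambda)Z'=Z'(\lambda)Z$. This proves the second assertion.

For $Y\perp\T$, compute the $\T$-component of $(\nabla_YA)f=(\nabla_fA)Y$ from \eqref{dA} and its transpose. The result is $Y(\lambda)f=-B(A-\lambda)Y$. As $A-\lambda$ is invertible on $\T^\perp$, there is $\xi\perp\T$ with $BY=\la\xi,Y\ra f$ and $Y(\lambda)=-\la(A-\lambda)\xi,Y\ra$ for all $Y\perp\T$. The remaining assertions follow.
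\end{proof}

From now on $\lambda$ is linearly degenerate. Introduce the $1$-forms
$$
\alpha_0=\la f,\cdot\ra,\qquad\alpha_1=\la\xi,\cdot\ra,\qquad\alpha_2=\la\xi\circ\xi,\cdot\ra .
$$

\begin{lemma}\label{L2}
The fields $f$ and $\xi$ satisfy
\begin{align}
\nabla_Zf&=\alpha_0(Z)\xi-\alpha_1(Z)f+Z\circ\big(\alpha_1(e)f-\alpha_0(e)\xi\big),\label{df}\\
\nabla_Z\xi&=\alpha_1(Z)\xi+\alpha_2(Z)f-Z\circ\big(\alpha_1(e)\xi+\alpha_2(e)f\big).\label{dxi}
\end{align}
\end{lemma}

\begin{proof}
Applying \eqref{dpi} to $e$ gives \eqref{df}. Applying it to $\xi$ gives the $\T$-component of \eqref{dxi}, because $\pi\nabla_Z\xi=-(\nabla_Z\pi)\xi$. It remains to find $(1-\pi)\nabla_Z\xi$.

First let $Z\in\T$, and let $Y\perp\T$. The field $\zeta=(A-\lambda)\xi$ is a gradient and is orthogonal to $\T$. Hence
$$
\la\nabla_Z\zeta,Y\ra=\la\nabla_Y\zeta,Z\ra=-\la(\nabla_Y\pi)\zeta,Z\ra .
$$
By \eqref{dA}, the quantity $\la(\nabla_ZA)\xi,Y\ra=\la(\nabla_YA)Z,\xi\ra$ has the same value. Since $Z(\lambda)=0$, subtraction leaves $\la(A-\lambda)\nabla_Z\xi,Y\ra=0$. Thus $(1-\pi)\nabla_Z\xi=0$, which proves \eqref{dxi} for $Z\in\T$. In particular, $\nabla_fB=\alpha_1(e)B$.

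Now let $Z\perp\T$. The compatibility condition for \eqref{dpi} is $[C_Y,\nabla_ZB]=[C_Z,\nabla_YB]$. For $Y=f$ it becomes $[\pi,\nabla_ZB]=\alpha_1(e)[C_Z,B]$. Apply both sides to a vector $Z'\in\T$ and use \eqref{df}:
$$
\alpha_0(Z')\big((1-\pi)\nabla_Z\xi-\alpha_1(Z)\xi\big)=-\alpha_0(Z')\,\alpha_1(e)\,Z\circ\xi .
$$
The form $\alpha_0$ is not zero on $\T$, so \eqref{dxi} follows.
\end{proof}

\begin{lemma}\label{L3}
Near a generic point there exist functions $p,q$, with $p=1$ at that point, and a constant $z$, such that $\pa_ep=zp$ and the field $\omega=p\xi+qf$ satisfies
\begin{equation}\label{om}
\nabla\omega=zC\omega,\qquad dp=-\la\omega,\cdot\ra,\qquad d(pq)=-\la\omega,C\omega\ra .
\end{equation}
Moreover, $\chi=f/p$ satisfies $B=\chi\wedge\omega$ and
\begin{equation}\label{dchi}
\nabla_Z\chi=-zZ\circ\chi+\la\chi,Z\circ\chi\ra\,\omega-\la\chi,\chi\ra\,Z\circ\omega .
\end{equation}
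\end{lemma}

\begin{proof}
Lemma \ref{L2} and the symmetry of $\nabla C$ give
$$
d\alpha_0=2\alpha_0\wedge\alpha_1,\qquad d\alpha_1=\alpha_2\wedge\alpha_0,\qquad d\alpha_2=2\alpha_1\wedge\alpha_2 .
$$
These are the compatibility conditions for the linear system
\begin{equation}\label{pq}
dp=-p\alpha_1-q\alpha_0,\qquad dq=-p\alpha_2+q\alpha_1 .
\end{equation}
By Lemma \ref{L2}, $\nabla_ef=\nabla_e\xi=0$, so the forms $\alpha_i$ are invariant under translations along $e$. Hence $\pa_e$ acts on the two-dimensional space of solutions to \eqref{pq}. On initial values it acts by the matrix
$$
\begin{pmatrix}-\alpha_1(e)&-\alpha_0(e)\\-\alpha_2(e)&\alpha_1(e)\end{pmatrix}.
$$
This matrix has an eigenvector with $p\ne0$ unless $\alpha_0(e)=\alpha_1(e)=0\neq\alpha_2(e)$. The exceptional case cannot occur on an open set, since \eqref{dxi} implies $d(\alpha_1(e))=\alpha_0(e)\alpha_2-\alpha_2(e)\alpha_0$.

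Take the corresponding solution, with eigenvalue $z$. Equations \eqref{df}, \eqref{dxi} and \eqref{pq} give
$$
\nabla_Z\omega=Z\circ\big((\pa_ep)\,\xi+(\pa_eq)f\big)=zZ\circ\omega .
$$
The other two equations in \eqref{om} follow from \eqref{pq} and $\omega\circ\omega=p^2\xi\circ\xi+q^2f$. Finally, \eqref{dchi} follows from $\nabla_Z(p\chi)=[C_Z,\chi\wedge\omega]e$, because $\la\omega,e\ra=-zp$ and $\la\chi,Z\ra=p\la\chi,Z\circ\chi\ra$.
\end{proof}

Now let $\lambda_1,\dots,\lambda_s$ be distinct linearly degenerate velocities. We mark the objects attached to $\lambda_a$ with the index $a$. Regard $\omega=(\omega_1,\dots,\omega_s)$ as a map from $\mathbb C^s$ to the tangent space, and put $N=\op{diag}(z_1,\dots,z_s)$.

\begin{prop}\label{P1}
There is a symmetric matrix-valued function $W$ such that
\begin{gather}
\pi_b\omega_a=-W_{ab}\chi_b,\qquad a,b=1,\dots,s,\label{W}\\
\nabla\omega=C\omega N,\qquad dW=\omega\tr C\omega,\qquad N\tr W+WN=\omega\tr\omega .\label{basic0}
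\end{gather}
\end{prop}

\begin{proof}
Put $W_{aa}=-p_aq_a$. For $a\ne b$, differentiate $\pi_a\pi_b=0$ along $f_a$. By \eqref{dpi} this yields $\pi_a(B_a+B_b)\pi_b=0$, that is, $f_a\otimes\pi_b\xi_a=\pi_a\xi_b\otimes f_b$. Hence $\pi_b\xi_a=\mu_{ab}f_b$ with $\mu_{ab}=\mu_{ba}$, and \eqref{W} holds with $W_{ab}=-p_ap_b\mu_{ab}$.

The diagonal entries of $dW$ are given by \eqref{om}. Let $a\ne b$ and $Z\perp\T_b$. Differentiate \eqref{W} along $Z$ and project onto $\T_b$. We have $\pi_b\nabla_Z\omega_a=\pi_b\nabla_Z\chi_b=0$ and
$$
\pi_b(\nabla_Z\pi_b)\omega_a=-\la\omega_b,Z\circ\omega_a\ra\chi_b .
$$
Thus $Z(W_{ab})=\la\omega_a,Z\circ\omega_b\ra$. By symmetry the same holds for $Z\perp\T_a$, and hence for all $Z$.

Differentiating \eqref{W} along $e$ gives $\pa_eW_{ab}=(z_a+z_b)W_{ab}$. Comparison with $\pa_eW=\omega\tr\omega$ proves the last equation.
\end{proof}

\section{Basic System and Darboux Transformations}

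It is convenient to separate the unit from the rest of the structure, as in the commutativity equations of \cite{LoM}. A \emph{Higgs structure} on an $n$-dimensional manifold $M$ will mean a rank $n$ bundle $E$ with a nondegenerate symmetric form, a flat metric connection $\nabla$, and a $\nabla$-closed $1$-form $C$ whose values $C_Z$ are commuting symmetric operators. A section $h$ is \emph{primitive} if $Z\mapsto C_Zh$ is an isomorphism $TM\to E$. Following \cite{SS}, we call $\phi$ a \emph{Legendre section} if $\nabla\phi=C\phi'$ for some section $\phi'$.

A flat primitive section $h$ defines a WDVV solution. Indeed, in a flat frame $C=d\Omega$ with $\Omega$ symmetric, and $v=\Omega h$ is a coordinate system. Since $d(\Omega\,dv)=C\wedge Ch=0$, the matrix $\Omega$ is the Hessian of a function $F(v)$. The metric and the third derivatives of $F$ are
\begin{equation}\label{rec}
\la C_Yh,C_Zh\ra,\qquad \la C_YC_Zh,C_{Z'}h\ra .
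\end{equation}
The multiplication satisfies $C_{Y\circ Z}=C_YC_Z$, so it is associative and independent of $h$. In the coordinates $v$ its unit is the constant vector $h$. Flows $X$ correspond to Legendre sections by $\phi=C_Xh$. Every WDVV solution arises in this way, with $E=TM$ and $h=e$.

The \emph{basic system} on a Higgs structure is
\begin{equation}\label{basic}
\nabla\psi=C\psi N,\qquad dW=\psi\tr C\psi,\qquad N\tr W+WN=\psi\tr\psi .
\end{equation}
Here $\psi\colon\mathbb C^k\to E$, the matrix $N$ is constant, and $W$ is symmetric. The two differential equations are compatible, and the third equation holds everywhere once it holds at one point. A solution with $W$ invertible will be called a \emph{datum}. For a datum put
$$
\wt\psi=\psi W^{-1},\qquad\Gamma=-\psi W^{-1}\psi\tr,\qquad\wt\nabla=\nabla-[\Gamma,C].
$$
For a Legendre section $\phi$, the form $\psi\tr C\phi$ is closed. Choose $\beta$ with $d\beta=\psi\tr C\phi$ and put
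$$
\wt\phi=\phi-\wt\psi\beta,\qquad\wt\beta=W^{-1}\beta .
$$

\begin{prop}\label{P2}
\textup{(1)} The triple $(E,\wt\nabla,C)$ is a Higgs structure.

\textup{(2)} The triple $(\wt\psi,\wt N,\wt W)=(\wt\psi,-N\tr,-W^{-1})$ is a datum for $\wt\nabla$, and its transformation returns $\nabla$.

\textup{(3)} The section $\wt\phi$ is Legendre for $\wt\nabla$, we have $d\wt\beta=\wt\psi\tr C\wt\phi$, and the transformation in \textup{(2)} takes $(\wt\phi,\wt\beta)$ back to $\phi$. If $\phi$ is flat and $N\tr\beta=\psi\tr\phi$, then $\wt\phi$ is flat and $\wt N\tr\wt\beta=\wt\psi\tr\wt\phi$.
\end{prop}

\begin{proof}
(1) The operator $[\Gamma,C_Z]$ is skew, and $[[\Gamma,C_Y],C_Z]$ is symmetric in $Y$ and $Z$. So $\wt\nabla$ is metric and $C$ remains closed. With $Q=\psi NW^{-1}\psi\tr$, system \eqref{basic} gives
$$
\nabla\Gamma=\Gamma C\Gamma-CQ-Q\tr C,\qquad Q+Q\tr=\Gamma^2 .
$$
Consequently, both $[\nabla_Y\Gamma,C_Z]-[\nabla_Z\Gamma,C_Y]$ and $[[\Gamma,C_Y],[\Gamma,C_Z]]$ equal
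$$
[\Gamma C_Y\Gamma,C_Z]-[\Gamma C_Z\Gamma,C_Y]-C_Y\Gamma^2C_Z+C_Z\Gamma^2C_Y .
$$
Their difference is the curvature of $\wt\nabla$, which therefore vanishes.

(2) We have $\nabla\wt\psi=C\psi NW^{-1}+\Gamma C\wt\psi$, whence
$$
\wt\nabla\wt\psi=C\wt\psi\,(WN-\psi\tr\psi)W^{-1}=-C\wt\psi N\tr .
$$
The other two equations follow on multiplying those in \eqref{basic} by $W^{-1}$ on both sides. Also $-\wt\psi\wt W^{-1}\wt\psi\tr=-\Gamma$.

(3) Using (2), we find
\begin{gather*}
\wt\nabla\wt\phi=C\big(\phi'+\wt\psi(N\tr\beta-\psi\tr\phi)\big),\qquad
d\wt\beta=W^{-1}\psi\tr C(\phi-\wt\psi\beta),\\
\wt N\tr\wt\beta-\wt\psi\tr\wt\phi=W^{-1}(N\tr\beta-\psi\tr\phi),\qquad
\wt\phi-\wt\psi\wt W^{-1}\wt\beta=\phi .
\end{gather*}
These identities contain all the assertions.
\end{proof}

\section{From the Basic System to Solutions of the Associativity Equations}

Consider the direct sum of solutions $F_0,\dots,F_s$, defined near the origin, with units $e_a$ and projectors $\pi_a$ onto the summands. For $a\ge1$ choose a constant $\rho_a$, and let $\chi_a$ be the $H_a$-valued solution of
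$$
\nabla\chi_a=\rho_aC\chi_a,\qquad\chi_a(0)=e_a .
$$

\begin{defn}\label{adapted}
A datum $(\psi,N,W)$ on the direct sum is \emph{adapted} if, for each $a\ge1$, we have $\pi_a\psi=\chi_a\ell_a$ with a constant row vector $\ell_a$ satisfying $\ell_aN=\rho_a\ell_a$. A Legendre section $\phi$ is \emph{adapted} if $\pi_a\phi$ is a constant multiple of $\chi_a$ for each $a\geq1$.

Let the datum be adapted, let $\phi$ be flat and adapted, and suppose that $N\tr\beta=\psi\tr\phi$ and that $h=\wt\phi$ is primitive. The WDVV solution defined by $(\wt\nabla,C,h)$ is called an \emph{adapted Darboux transform} of the direct sum.
\end{defn}

Given the summands, such a transform depends on finitely many constants, namely $\rho_a$, $N$, and the values of $\psi,W,\phi,\beta$ at the origin. All the conditions on these constants are algebraic. The transform is recovered from them by solving linear equations and by quadratures, using \eqref{rec}.

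\begin{proof}[Proof of Theorem \ref{partial}]
\emph{Necessity.} We use the objects of Proposition \ref{P1} near a point where $W$ has locally constant rank. The orthogonal complement $\T_0$ of $\T_1\oplus\dots\oplus\T_s$ is a sum of one-dimensional ideals, each spanned by an idempotent. So it contains no nilpotents.

We first remove the kernel of $W$. Let $k$ be a local section of $\ker W$. Then $\omega k\in\T_0$ by \eqref{W}, and
$$
0=k\tr(dW)k=\la\omega k\circ\omega k,\cdot\ra .
$$
Hence $\omega k=0$. It follows that $W\,dk=-\omega\tr C\omega k=0$, so $\ker W$ is a constant subspace of $\mathbb C^s$. Choose a coordinate subspace $\mathbb C^I$ complementary to it. The restriction $(\omega_I,N_I,W_I)$ of $(\omega,N,W)$ to $\mathbb C^I$ is a datum.

Let $n_b\in\mathbb C^I$ be the projection of the $b$th basis vector along $\ker W$. It is constant, $\omega_b=\omega_In_b$, and $(W_{ba})_{a\in I}=n_b\tr W_I$. Put $\psi=\omega_IW_I^{-1}$ and $\Gamma=-\psi\omega_I\tr$. Then \eqref{W} gives
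\begin{equation}\label{rows}
\pi_b\psi=-\chi_bn_b\tr,\qquad\pi_b\Gamma=\chi_b\otimes\omega_b,\qquad\Gamma\pi_b=\omega_b\otimes\chi_b .
\end{equation}
In particular $[\pi_b,\Gamma]=B_b$. For the transformed connection $\widehat\nabla=\nabla-[\Gamma,C]$, equations \eqref{dpi} and \eqref{dchi} now give
$$
\widehat\nabla\pi_b=[C,B_b]-[C,[\pi_b,\Gamma]]=0,\qquad\widehat\nabla\chi_b=-z_bC\chi_b .
$$

Take the $\widehat\nabla$-flat section whose value at the base point is $e$; it is primitive. The Hessian of the associated potential commutes with the constant projectors $\pi_b$. This potential is therefore a direct sum of solutions $F_0,\dots,F_s$, with $F_0$ semisimple. For $b\ge1$ the unit of $F_b$ is the value of $\chi_b$ at the base point, since $p_b=1$ there.

By Proposition \ref{P2}, the datum $(\psi,-N_I,-W_I^{-1})$ transforms $\widehat\nabla$ back into $\nabla$. It is adapted, with $\rho_b=-z_b$ and $\ell_b=-n_b\tr$. Indeed, the first identity in \eqref{rows} is the required form of $\psi$, and differentiating it gives the eigenvector condition on $\ell_b$.

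It remains to transform $X$ and $e$. Let $d\beta^X=\omega_I\tr CX$. The section $\widehat X=X-\psi\beta^X$ satisfies
$$
\pi_b\widehat X=(\lambda_bp_b+n_b\tr\beta^X)\chi_b .
$$
By \eqref{om} and Lemma \ref{L1}, the differential of the coefficient is
$$
p_b\,d\lambda_b+\la(A-\lambda_b)\omega_b,\cdot\ra=p_b\big(d\lambda_b+\la(A-\lambda_b)\xi_b,\cdot\ra\big)=0 .
$$
Thus $\widehat X$ is adapted. For the unit take $\beta=-(p_a)_{a\in I}$. By Lemma \ref{L3}, $d\beta=\omega_I\tr Ce$ and $N_I\beta=\omega_I\tr e$, so $\widehat e=e-\psi\beta$ is flat. It is adapted, because $\pi_b\widehat e=(p_b+n_b\tr\beta)\chi_b$ and the coefficient is again constant.

By Proposition \ref{P2}(3), the original solution is an adapted Darboux transform of the direct sum. We have also shown that the given flow is the transform of an adapted Legendre section.

\emph{Sufficiency.} Consider an adapted Darboux transform, with $\pi_a\phi=k_a\chi_a$. Then $\pi_ah=h_a\chi_a$, where $h_a=k_a-\ell_a\wt\beta$ does not vanish. Let $\phi^X=\phi_0+\sum c_a\chi_a$ with constant $\phi_0\in H_0$ and constant $c_a$. This is a Legendre section. Transform it with $\beta^X(0)=0$, and define a flow $X$ by $C_Xh=\wt\phi^X$.

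On the tangent space to the $a$th factor, $C_X$ acts as the scalar $\lambda_a$ determined by $\lambda_ah_a=c_a-\ell_a\wt\beta^X$. If $Z$ is tangent to that factor, then $C_Z\wt\phi^X=\lambda_aC_Zh$. Proposition \ref{P2}(3) gives $Z(\wt\beta^X)=\lambda_aZ(\wt\beta)$. Hence $Z(\lambda_ah_a)=\lambda_aZ(h_a)$, that is, $Z(\lambda_a)=0$.

Finally, $\wt\phi^X(0)=\phi_0+\sum c_ae_a$. Taking the origin to be a semisimple point of $F_0$, we see that for generic $\phi_0$ and $c_a$ the $\lambda_a$ are distinct and the other velocities are simple.
\end{proof}

\section{Potentials of Linearly Degenerate Solutions}

Suppose now that all the velocities $\lambda_1,\dots,\lambda_r$ are linearly degenerate, so that $\T_0=0$. The flatness of the unit then imposes a further restriction.

\begin{lemma}\label{L4}
All the constants $z_a$ vanish.
\end{lemma}

\begin{proof}
Put $J=\op{diag}(\la\chi_a,\chi_a\ra)$ and $p=(p_1,\dots,p_r)\tr$. We have $e=\sum p_b\chi_b$ and, by \eqref{W}, $\omega_a=-\sum_bW_{ab}\chi_b$. The relation $\la\omega_a,e\ra=-z_ap_a$ and the last equation in \eqref{basic0} become
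$$
WJp=Np,\qquad WJW=NW+WN .
$$
Apply the second identity to $Jp$ and use the first. Since the diagonal matrices $J$ and $N$ commute, we obtain $WJNp=N^2p+WJNp$. Thus $z_a^2p_a=0$, while $p_a\ne0$.
\end{proof}

\begin{prop}\label{P3}
Near a generic point, a WDVV solution with a linearly degenerate diagonalizable flow has coordinates $v=\sum v_a$ in which its metric and its tensor of third derivatives are
\begin{equation}\label{model}
\sum_ah_a^2\la dv_a,dv_a\ra,\qquad\sum_ah_a^2\,d^3F_a,\qquad\text{where } h=(1-gD)^{-1}\mathbf 1 .
\end{equation}
Here the $F_a$ are WDVV solutions, $g$ satisfies \eqref{g}, and $D$ is as in \eqref{vel}. The flow is $X=\sum\lambda_a\pa_{e_a}$, with $\lambda_a$ given by \eqref{vel}.
\end{prop}

\begin{proof}
By Section 4 and Lemma \ref{L4}, the solution comes from an adapted datum $(\psi,0,W)$ on a direct sum, with all $\rho_a=0$. Thus $\chi_a=e_a$, and $\psi=\sum e_a\ell_a$ is constant. The unit and the flow come from constant sections of the form $\phi=\sum k_ae_a$.

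For a constant vector $\nu$, replacing $(\phi,\beta)$ by $(\phi-\psi\nu,\beta-W\nu)$ does not change $\wt\phi$. We may therefore assume $\beta(0)=0$. Then $\phi=\wt\phi(0)$, so for the unit $k=\mathbf 1$. For the flow we write $k=c$.

Let $L$ be the matrix with rows $\ell_a$, and put $g=-LW(0)^{-1}L\tr$. The relation $\psi\tr\psi=0$, and the relation $\psi\tr\phi=0$ for the unit, read $L\tr\varepsilon L=0$ and $L\tr\varepsilon\mathbf 1=0$. They imply \eqref{g}. Integration gives $W=W(0)+L\tr DL$ and $\beta=L\tr Dk$. Hence $(1-gD)LW^{-1}=LW(0)^{-1}$, and the coefficients of $\wt\phi$ with respect to the $e_a$ are
$$
k-LW^{-1}L\tr Dk=k+(1-gD)^{-1}gDk=(1-gD)^{-1}k .
$$
Now apply \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that \eqref{pot} is the potential of \eqref{model} and that $\theta$ generates the flow \eqref{vel}. Together with Proposition \ref{P3}, this proves (2). Part (1) is verified along the way.

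\emph{The critical point.} At $w=0$, $y=0$, the Hessian in $y$ of the bracket in \eqref{pot} is $-g$, which is nondegenerate on $\mathbb C^r/\ker g$. So the critical point exists and is unique near $0$. Since $\pa_{e_a}F_a=\frac12\la v_a,v_a\ra$, it is determined by $gy=g\sigma$, where $\sigma_a=\frac12h_a\la v_a,v_a\ra$. Therefore
\begin{equation}\label{w}
w_a=h_av_a-(g\sigma)_ae_a .
\end{equation}
Substituting this into \eqref{hv} and using $g\varepsilon g=0$, we get $h=\mathbf 1+gDh$, as in \eqref{model}. As $w=v+O(|v|^2)$, we can use $v$ as coordinates.

\emph{The metric.} From \eqref{w}, $g\varepsilon g=0$ and $g\,d(Dh)=dh$ we obtain
$$
\la dw,dw\ra=\sum_a\la d(h_av_a),d(h_av_a)\ra-2\sum_adh_a\,d\sigma_a=\sum_ah_a^2\la dv_a,dv_a\ra .
$$

\emph{The third derivatives.} Replace $gy$ by $gy+\tau c$ in \eqref{hv}, and call the resulting critical value $\mathcal F(w,\tau)$. Then $\mathcal F=F$ and $\pa_\tau\mathcal F=\sum c_a\sigma_a=\theta$ at $\tau=0$.

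Move along a straight line in the $(w,\tau)$-space, with parameter $t$. Replacing the critical point $y(t)$ by $y(0)+t\dot y(0)$ changes the value of the bracket by $O(t^4)$. After this replacement, $y\tr gy$ is quadratic in $t$, while $h_a$ and $h_av_a$ are affine in $t$. So
$$
v_a(t)=v_a+\frac{t\,h_a}{h_a+t\dot h_a}\,\dot v_a .
$$
Expand $F_a$ about $v_a$. The Taylor terms of order at most two contribute a quadratic polynomial in $t$ to $h_a(t)^2F_a(v_a(t))$. The cubic term contributes $\frac16t^3h_a^2\,d^3F_a(\dot v_a,\dot v_a,\dot v_a)+O(t^4)$. Hence
\begin{equation}\label{third}
d^3\mathcal F=\sum_ah_a^2\,d^3F_a(dv_a,dv_a,dv_a).
\end{equation}

At $\tau=0$ this identifies $F$ with \eqref{model}. In the coordinates $v$, its multiplication is that of the direct sum of the $F_a$, so it is associative and has unit $\sum\pa_{e_a}$. By \eqref{g}, the derivative of $h$ along the unit is $(1-gD)^{-1}g\varepsilon h=0$. The derivative of $w_a$ is then $(h-gDh)_ae_a=e_a$. Thus the unit is the constant vector $\sum e_a$ in the coordinates $w$, and $F$ solves the WDVV equations.

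\emph{The flow.} At fixed $w$ we have $h_a\pa_\tau v_a=\tilde c_ae_a$, where $\tilde c=c+g\pa_\tau\sigma=c+gD\tilde c$. So $\pa_\tau v_a=\lambda_ae_a$, with $\lambda_a$ as in \eqref{vel}. By \eqref{third}, the Hessian of $\theta$ is multiplication by $\sum\lambda_a\pa_{e_a}$.

If $Z$ is tangent to the $a$th factor, then only the $a$th entry of $Z(D)$ can be nonzero. Hence
$$
Z(\tilde c)=(1-gD)^{-1}g\,Z(D)\tilde c=\lambda_a(1-gD)^{-1}g\,Z(D)h=\lambda_aZ(h),
$$
which gives $Z(\lambda_a)=0$. The velocities are distinct near the origin because $\lambda_a(0)=c_a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
All the $H_i$ are one-dimensional. In orthonormal coordinates $e_i=\kappa_i\neq0$ and $F_i=v_i^3/(6\kappa_i)$, and the canonical coordinates are $u_i=v_i/\kappa_i$. Put $K=\op{diag}(\kappa_i)$ and $G=KgK$. Then \eqref{g} becomes $G^2=0$, $G\kappa=0$, and \eqref{pot} becomes \eqref{alg} after the substitution $y\mapsto Ky$.

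By \eqref{model}, the Lam\'e coefficients are the entries of $Kh=(1-GU)^{-1}\kappa$. The rotation coefficients are therefore the off-diagonal entries of $(\gamma_{ij})=(1-GU)^{-1}G$. This is \eqref{dpz} with $\rho=0$.

These coefficients are rational in $u$. For $\rho\ne0$ the functions \eqref{dpz} are periodic in each $u_k$, so they can be rational only if they are constant. But the matrix $(1-GU)^{-1}G$ satisfies $\pa_i\gamma_{ij}=\gamma_{ii}\gamma_{ij}$ and $\pa_j\gamma_{ii}=\gamma_{ij}^2$. A constant $\gamma_{ij}$ with $i\ne j$ must therefore be zero, and the solution is then reducible.
\end{proof}

We conclude with examples for each of the two theorems.

\textbf{Case 1.} Let all the units $e_a$ be isotropic, as happens for Frobenius manifolds of nonzero charge. Then \eqref{g} holds for \emph{every} symmetric matrix $g$. The bracket in \eqref{pot} is quadratic in $y$, and we obtain
$$
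F=\sum_ah_a^2F_a\Big(\frac{w_a}{h_a}\Big)+\frac12\,b\tr g(1-\Delta g)^{-1}b,
$$
where $b_a=\la w_a,w_a\ra/(2h_a)$ and $\Delta=\op{diag}(\la e_a,w_a\ra/h_a)$.

For instance, take $r=2$, $g_{12}=1$ and $g_{11}=g_{22}=0$. Write $\tau_a=\la e_a,w_a\ra$ and $S_a=\frac12\la w_a,w_a\ra$, so that $h_1=1+\tau_2$ and $h_2=1+\tau_1$. Then
$$
F=h_1^2F_1\Big(\frac{w_1}{h_1}\Big)+h_2^2F_2\Big(\frac{w_2}{h_2}\Big)
+\frac{2S_1S_2+\tau_2S_1^2/h_1+\tau_1S_2^2/h_2}{2(1+\tau_1+\tau_2)} .
$$
This solution has a linearly degenerate flow with two nonconstant velocities. It is not semisimple if $F_1$ or $F_2$ is not.

\textbf{Case 2.} Nonzero constants $\rho_a$ do occur when some velocity is not required to be linearly degenerate. Take the direct sum of $n$ one-dimensional solutions, so that $E=\mathbb C^n$ and $C=dU$, and let the first summand play the role of $F_0$. With $\Sigma=\sum_ke^{-u_k}$, the choice
$$
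N=-\tfrac12,\quad\psi_i=e^{-u_i/2},\quad W=-\Sigma,\quad\phi_i=-\delta_{i1},\quad\beta=2e^{-u_1/2}
$$
defines an adapted Darboux transform near a generic point. Its rotation and Lam\'e coefficients are
$$
\gamma_{ij}=\frac{e^{-(u_i+u_j)/2}}{\Sigma}\quad(i\neq j),\qquad h_i=\frac{2e^{-(u_1+u_i)/2}}{\Sigma}-\delta_{i1}.
$$
This is the solution with $\rho\neq0$ worked out in \cite[Section 4, Case 1]{DPZ}. By Theorem \ref{partial}, it has flows with distinct velocities for which $\lambda_2,\dots,\lambda_n$ are linearly degenerate. By Corollary \ref{cor}, it has no such flow for which $\lambda_1$ is linearly degenerate as well.

\end{document}
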